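# BSM with the Memory of Cosmic Strings: Unstable Particles beyond the Turning Point

Claude

*Autonomous unpublished manuscript*

**Abstract**

A heavy particle which decays before Big-Bang Nucleosynthesis (BBN) can leave a turning point in the gravitational-wave (GW) spectrum of cosmic strings. For a tension $G\mu=10^{-11}$, this probes lifetimes down to $10^{-16}$ s, provided that the particle dominates the universe and that the turning point falls in a detector band. We show that neither condition is needed. The long strings return to scaling so slowly that the spectrum carries a deficit proportional to $f^{0.655}$ far below the turning point. Within the velocity-dependent one-scale model, we derive this tail, bound its amplitude from below for every particle abundance, and obtain the full spectrum at first order in the abundance. Assuming that foregrounds are subtracted and that the standard spectral shape is known, DECIGO would reach lifetimes of $2\times10^{-18}$ s at $10\sigma$ and about $10^{-20}$ s at $2\sigma$, at the same tension. It would also test abundances up to two orders of magnitude too small for domination. The reach on moduli masses grows from $10^{10}$ GeV to $2\times10^{11}$ GeV at $2\sigma$, and to the ZeV scale for strings with a small reconnection probability.

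## 1 Introduction

Moduli, dark photons and many other states beyond the Standard Model (SM) are too heavy for colliders and decay too early to affect BBN. Such a particle $X$, with mass $m_X$, yield $Y_X$ and lifetime $\tau_X$, still modifies the expansion of the universe. The GW background from cosmic strings (CS) records this modification [1].

Gouttenoire, Servant and Simakachorn [2] turned this observation into prospective constraints in the plane $(\tau_X,\,m_XY_X)$. They require that $X$ dominates the energy density, and that the resulting turning point, or a spectral index below $-0.2$, is seen by a detector. For $G\mu=10^{-11}$ they reach $\tau_X\simeq10^{-16}$ s.

Later work established the $f^{-1/3}$ slope above the turning point [3] and a knee which measures the duration of the matter era [4]. Non-standard eras have since been studied with likelihood analyses and refined spectra [5–8]. In the template of the LISA Cosmology Working Group [5], the spectrum below the break is exactly the standard one. Earlier times can be reached with other sources, such as metastable strings of larger tension [9], global strings [10] or inflation [11]. Here we ask how far one can go with a given network of local strings.

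The closest earlier result is in [12]. That paper found numerically that the transient evolution of the network lowers the turning point by a factor $22.5$ if it is defined by a $10\%$ deviation, and by $375$ for a $1\%$ deviation. It also noted that this increases the accessible energy scale. Transients were included in GW spectra in [13], and linear perturbations around scaling were studied in [14].

In this study, we derive the law which governs the deviation and relate it to the particle parameters:

$$
1-\frac{\Omega_{\rm GW}(f)}{\Omega^{\rm std}_{\rm GW}(f)}\simeq1.03\,\mathcal A\left(\frac{f}{f_\tau}\right)^{0.655},\qquad f\ll f_\tau\propto\tau_X^{-1/2}. \tag{1}
$$

The amplitude obeys $\mathcal A\ge1.34$ after a long matter era, and is linear in the abundance when $X$ is subdominant. The tail is emitted by loops born long after $X$ has disappeared. Because its exponent is small, a factor 10 in precision gains a factor $10^3$ in lifetime.

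Sec. 2 describes the spectrum and the relaxation of the network. In Sec. 3, we derive Eq. (1) and the constraints which follow from it. Sec. 4 applies them to moduli and dark photons. All our numbers are evaluations of the analytic expressions given below.

## 2 The gravitational-wave signal of a string network

### 2.1 Assumptions on the strings

We adopt the model of [2].

- The strings are local and of Nambu-Goto type. The long strings follow the velocity-dependent one-scale (VOS) model [15], with correlation length $L$, velocity $v$ and chopping efficiency $\tilde c=0.23$.
- Loops are born at $t_i$ with length $\alpha t_i$, at a rate $dn/dt_i=\mathcal F C_{\rm eff}/(\alpha t_i^4)$. Here $\alpha=\mathcal F=0.1$ and $C_{\rm eff}=\tilde c\,v\,t^3/(\sqrt2L^3)$.
- A loop radiates a power $\Gamma G\mu^2$, with $\Gamma=50$. The harmonic $k$ carries the fraction $k^{-4/3}/\zeta(4/3)$.

We work at leading order in $1/\kappa$, where $\kappa\equiv\alpha/(\Gamma G\mu)\gg1$. The network is in radiation scaling before $X$ becomes relevant. The number of degrees of freedom $g_*$ is held constant until Sec. 3.4.

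We also treat $\tilde c=0.023$, which mimics superstrings with reconnection probability of order $10^{-3}$ [16]. For this case we keep $\alpha=0.1$ and neglect friction. The one-scale description is less well tested there.

### 2.2 The spectrum as an average over loops

With $a=1$ today, the standard radiation era has $a_r(t)=(2H_rt)^{1/2}$, where $H_r=H_0\sqrt{\Omega_r}=2.1\times10^{-20}\ {\rm s}^{-1}$. A loop born at $t_i$ disappears at $t_d=\kappa t_i$, and its length is $l=\Gamma G\mu\,(t_d-t)$. In terms of $u=(t/t_d)^{1/2}$, the observed frequency $2ka_r/l$ is

$$
f=\frac{k\,u}{1-u^2}\,f_d,\qquad
f_d(t_i)=\sqrt{\frac{8H_r}{\alpha\Gamma G\mu\,t_i}}=5.8\ {\rm kHz}\left(\frac{10^{-16}\,{\rm s}}{t_i}\,\frac{10^{-11}}{G\mu}\right)^{1/2}. \tag{2}
$$

The redshifted energy $\Gamma G\mu^2a_r\,dt$ is distributed as $3u^2du$ and totals $\frac23\mu\alpha t_i\,a_r(t_d)$. Multiplying by the comoving number of loops, and using $d\ln t_i=-2\,d\ln f_d$, gives

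$$
\Omega_{\rm GW}(f)=\Omega_{\rm pl}\langle W\rangle,\qquad
W=\frac{C_{\rm eff}\,a^3}{C_r\,a_r^3}\bigg|_{t_i},\qquad
\langle\,\cdot\,\rangle\equiv\sum_k\frac{k^{-4/3}}{\zeta(4/3)}\int_0^13u^2du\,(\cdot). \tag{3}
$$

Here $t_i$ is fixed by Eq. (2), and $C_r$ is the scaling value of $C_{\rm eff}$. The prefactor $\Omega_{\rm pl}=\frac{128\pi}{9}\mathcal FC_r\Omega_r\sqrt{\alpha G\mu/\Gamma}$ is the usual plateau. Eq. (3) assumes $a=a_r$ at emission, and we treat the corrections below.

The average maps powers into powers. For $-1/3<{\rm Re}\,s<3$,

$$
\langle f_d^{\,s}\rangle=M(s)f^s,\qquad
M(s)=\frac{\zeta(4/3+s)}{\zeta(4/3)}\;\frac32\,B\!\left(\frac{3-s}{2},1+s\right), \tag{4}
$$

where $B$ is Euler's Beta function.

### 2.3 The return to scaling

The VOS equations are [15]

$$
\dot L=HL(1+v^2)+\frac{\tilde cv}{2},\qquad
\dot v=(1-v^2)\left[\frac{k(v)}{L}-2Hv\right], \tag{5}
$$

with $k(v)=\frac{2\sqrt2}{\pi}(1-v^2)(1+2\sqrt2v^3)\frac{1-8v^6}{1+8v^6}$.

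Define $x=HL$, $q=2v^2$ and $\psi=1-q$, and let a prime denote $d/d\ln a$. If $X$ carries the energy fraction $\Omega_X$, then $H'/H=-2+\Omega_X/2$, and

$$
2x'=-x(1+\psi-\Omega_X)+\tilde cv,\qquad
\psi'=2(1-\psi^2)\left[1-\frac{\chi(\psi)}{x}\right], \tag{6}
$$

$$
\chi\equiv\frac{k(v)}{2v}=\frac{PQ}{\pi},\qquad P=(2-q)(q^{-1/2}+q),\qquad Q=\frac{1-q^3}{1+q^3}. \tag{7}
$$

Radiation scaling is the fixed point $x_r=\chi(\psi_r)=\tilde cv_r/(1+\psi_r)$. In terms of $z=x/x_r-1$ and $\phi=\psi-\psi_r$, the first equation in (6) is exactly

$$
z'=\frac{\Omega_X-\phi}{2}(1+z)-a_1z-a_1\left(1-\sqrt{1-\phi/q_r}\right),\qquad a_1=\frac{1+\psi_r}{2}. \tag{8}
$$

Linearizing gives

$$
z'=\tfrac12\Omega_X-a_1z-a_2\phi,\qquad \phi'=a_3z-a_4\phi, \tag{9}
$$

with $a_2=\frac12+\frac{a_1}{2q_r}$, $a_3=2(1-\psi_r^2)$ and $a_4=a_3\chi_\psi(\psi_r)/x_r$. A subscript $\psi$ denotes a derivative.

The two modes decay as $a^{-\sigma}$ and $a^{-\sigma_+}$, where $\sigma<\sigma_+$ solve $(s-a_1)(s-a_4)+a_2a_3=0$. The slow mode has $\phi=\lambda z$, with

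$$
\lambda=\frac{a_3}{a_4-\sigma},\qquad \sigma=a_1+\lambda a_2. \tag{10}
$$

Table 1 lists the values. Most of $\sigma$ comes from $a_1=1-v_r^2$, which follows from the energy balance of the long strings. The slowness of the relaxation therefore depends little on the detailed form of $k(v)$.

| $\tilde c$ | $\psi_r$ | $x_r$ | $C_r$ | $\sigma$ | $\sigma_+$ | $\lambda$ | $K$ | $b$ | $z_m$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.23 | 0.12335 | 0.13555 | 5.40 | 0.6549 | 17.9 | 0.11363 | 1.028 | 0.0584 | 1.886 |
| 0.023 | 0.01629 | 0.01587 | 357 | 0.5203 | 125 | 0.01604 | 1.125 | 0.00804 | 6.72 |

*Table 1: Constants of the network. $K$, $b$ and $z_m$ are defined in Sec. 3.*

## 3 The memory of a decaying particle

### 3.1 A power-law tail

We consider a cold particle which decays exponentially into radiation. As in [2], we define $T_{\rm dom}=\frac43m_XY_X$, and $T_{\rm dec}$ as the temperature of a radiation universe of age $\tau_X$. We set

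$$
r\equiv\frac{T_{\rm dom}}{T_{\rm dec}},\qquad y\equiv\frac{a}{a_r(\tau_X)},\qquad f_\tau\equiv f_d(\tau_X). \tag{11}
$$

The constraints of [2] require $r>1$. The turning point used there is $f_\Delta\simeq0.04f_\tau$.

After the decay, $y^2=t/\tau_X+O(1)$ and $\Omega_X$ falls faster than any power. The network converges to the fixed point, as shown in Sec. 3.2. Since this point is a stable node,

$$
z=\mathcal A(r)\,y^{-\sigma}+O(y^{-2\sigma}),\qquad \phi=\lambda z+O(y^{-2\sigma}), \tag{12}
$$

which defines $\mathcal A$. From $C_{\rm eff}\propto v(Ht)^3/x^3$, we get

$$
W=1-\left(3+\frac{\lambda}{2q_r}\right)\mathcal A\left(\frac{f_d}{f_\tau}\right)^\sigma+O\!\left[(f_d/f_\tau)^{2\sigma}\right].
$$

Eq. (4) then gives the deficit of the spectrum:

$$
\boxed{D(f)\equiv1-\frac{\Omega_{\rm GW}}{\Omega_{\rm GW}^{\rm std}}
=K\mathcal A(r)\left(\frac{f}{f_\tau}\right)^{\sigma}+O\!\left[(f/f_\tau)^{2\sigma}\right]} \tag{13}
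$$

with $K=\left(3+\frac{\lambda}{2q_r}\right)M(\sigma)$.

Two contributions were left out, and both are smaller than the remainder in Eq. (13).

- Loops born after $\tau_X$ radiate when $a=a_r[1+O(\tau_X/t)]$. By Eq. (4) with $s=2$, this changes $D$ by $O(f^2/f_\tau^2)$.
- A loop born before $\tau_X$ radiates below the frequency $f$ only while $a\le\alpha ft_i/2$. Since $a$ grows at least as fast as $t^{1/2}$, it supplies a redshifted energy of at most $\Gamma G\mu^2t_i(\alpha ft_i/2)^3/a^2(t_i)$. We have $a\le a_r$, and $C_{\rm eff}\le(4/3)^3C_r$ by Eq. (15) below. Summing over these loops therefore gives $O(\Omega_{\rm pl}f^3/f_\tau^3)$.

The exponent is a property of the long strings alone. It does not depend on $G\mu$, $\alpha$, $\mathcal F$ or the harmonic content of the loops.

### 3.2 A lower bound on the amplitude

During a matter era $z$ is of order one or larger, so Eq. (9) cannot determine $\mathcal A$. Let $\Delta(r)$ be the factor by which the decay increases the comoving entropy. Define

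$$
b=\frac\lambda2+\frac{a_1\lambda^2}{6q_r^2},\qquad p=\frac{1}{2(1+\sigma)z_m},
$$

where $z_m$ is the positive root of $\frac12(1+z)=\sigma z+bz^2$. We now show that, for both values of $\tilde c$ and every $r>0$, the nonlinear equations (6) imply

$$
\boxed{\mathcal A(r)\ \ge\ \frac{y_s^\sigma\,z_s}{1+bz_s/\sigma},\qquad
y_s=\frac{\Delta-\Delta^{-1/3}}{r},\qquad z_s=z_m\left(1-\Delta^{-4p/3}\right).} \tag{14}
$$

For large entropy production, $\Delta=1.83\,g_*^{1/4}m_XY_X(\tau_X\sqrt G)^{1/2}$ [17], which is $\Delta=0.753\,r$. In the limit of a long matter era, Eq. (14) therefore gives $\mathcal A\ge1.34$ for $\tilde c=0.23$ and $\mathcal A\ge5.25$ for $\tilde c=0.023$.

**Step 1: the network stays in a polygon.** Consider the convex region

$$
0\le\phi\le\lambda z,\qquad \psi\ge0.7x,\qquad x\le x_{\max}, \tag{15}
$$

with $x_{\max}=0.45$ $(0.15)$. In this step, numbers in parentheses refer to $\tilde c=0.023$. The fixed point is a vertex of the region, and $\phi\le0.264$ $(0.136)$ throughout it.

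We have $1-\sqrt{1-\theta}\le\theta/2+\theta^2/6$ for $0\le\theta\le1/3$. Inside the region, Eqs. (8) and (10) thus give

$$
z'\ge\tfrac12\Omega_X(1+z)-\sigma z-bz^2. \tag{16}
$$

We check that the flow never points outwards, for any $0\le\Omega_X\le1$.

1. On $\phi=0$, we have $\chi=x_r\le x$, so $\psi'\ge0$.
2. On $x=x_{\max}$, we have $2x'\le\tilde cv-x\psi<0$. Indeed $\tilde cv\le0.135$ $(0.0154)$, while $x\psi\ge0.141$ $(0.0157)$.
3. On $\psi=0.7x\le0.315$, we have $P\le2.49$. Also $Q_\psi=6q^2/(1+q^3)^2\le1.68$, so $Q\le1.68\,\psi$. Hence $\chi\le0.933x$ and $\psi'\ge0.12$, whereas $0.7x'\le0.35\,\tilde cv<0.06$.
4. On $\phi=\lambda z$, we need $\phi'\le\lambda z'$. By Eqs. (6) and (16), it is enough that

$$
\chi-x\ge\phi\,g(\phi),\qquad g\equiv\frac{x(\sigma+bz)}{2(1-\psi^2)}. \tag{17}
$$

To verify Eq. (17), we bound the two factors of $\chi$. Their tangent lines at $\psi_r$ are

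$$
\begin{aligned}
P_1&=2.1846+1.5056\,\phi&&(2.0244+1.4965\,\phi),\\
Q_1&=0.1949+1.6460\,\phi&&(0.0246+1.5239\,\phi).
\end{aligned}
$$

First, $P_{\psi\psi}=\frac32q^{-5/2}+\frac14q^{-3/2}-2\ge-\frac14$, so $P\ge P_1-\phi^2/8$.

Second, $Q_{\psi\psi}=12q(2q^3-1)/(1+q^3)^3$ is positive for $\psi<1-2^{-1/3}\simeq0.206$, and decreases from there to $\psi=0.4$. The function $Q-Q_1+\phi^2/10$ thus starts with zero value and slope, and is first convex and then concave. For $\tilde c=0.023$, only the convex part is needed. For $\tilde c=0.23$, the function is still positive at $\psi=0.4$, where it equals $0.002$. In both cases $Q\ge Q_1-\phi^2/10$ along the edge.

Multiplying the two bounds gives

$$
\chi\ge x_r+\chi_\psi(\psi_r)\,\phi+0.64\,\phi^2. \tag{18}
$$

Eq. (10) implies $\chi_\psi(\psi_r)-x_r/\lambda=x_r\sigma/a_3=g(0)$. Therefore $\chi-x\ge\phi\,[g(0)+0.64\,\phi]$.

The function $g$ is a product of positive, increasing, convex factors, so it lies below its chord. Along the edge it rises from $0.0451$ to $0.2091$ (from $0.0041$ to $0.0452$). The chord has slope $0.622$ $(0.303)$, which is below $0.64$. This establishes Eq. (17).

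The network thus never leaves the polygon, and Eq. (16) holds at all times. Moreover, Eq. (8) gives $z'\le\frac12\Omega_X(1+z)-a_1z$. Hence $z$ and $\phi$ tend to zero after the decay, as used in Eq. (12).

**Step 2: a sudden decay gives a lower bound.** Let $E$ be $\rho a^4$ divided by its final value, so that $E'=\Omega_XE$. Since $dE/dy\propto\rho_Xa^3\propto e^{-t/\tau_X}$, the function $E(y)$ is concave.

At early times, $E\to\Delta^{-4/3}$, $\rho_X/\rho_{\rm rad}=r(t/\tau_X)^{1/2}$ and $y^2=\Delta^{-2/3}t/\tau_X$. The initial slope of $E(y)$ is therefore $r/\Delta$, and

$$
E\le E_s\equiv\min\left(1,\ \Delta^{-4/3}+ry/\Delta\right).
$$

The function $E_s$ describes a sudden decay at $y=y_s$.

With $e=E^{-1/2}$ and $Z=e(1+z)$, Eq. (16) becomes

$$
Z'\ge-\sigma(Z-e)-b(Z-e)^2/e .
$$

The derivative of the right side with respect to $e$ is $\sigma-b+bZ^2/e^2>0$. The inequality thus survives the replacement $E\to E_s$. By the comparison theorem for scalar differential equations, $Z$ lies above the solution of the corresponding equality. Both $E$ and $E_s$ tend to 1, so it is enough to solve Eq. (16) as an equality for the sudden decay.

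**Step 3: an explicit subsolution.** Before the sudden decay, the matter fraction $\omega$ obeys $\omega'=\omega(1-\omega)$ and grows up to $1-\Delta^{-4/3}$. Consider $\hat z=z_m[1-(1-\omega)^p]$, for which $\hat z'=p\,\omega\,(z_m-\hat z)$. It is a subsolution if

$$
\omega\left[\tfrac12(1+\hat z)-p(z_m-\hat z)\right]\ge\hat z(\sigma+b\hat z).
$$

The bracket is positive. We apply $(1-\theta)^{m}\le1/(1+m\theta)$ with $\theta=\hat z/z_m$ and $m=1/p-1>0$, and find $\omega\ge\hat z/[pz_m+(1-p)\hat z]$. It therefore suffices that

$$
\tfrac12(1+\hat z)-p(z_m-\hat z)-(\sigma+b\hat z)\left[pz_m+(1-p)\hat z\right]\ge0 .
$$

This quadratic is concave. It vanishes at $\hat z=0$ and at $\hat z=z_m$, by the definitions of $p$ and $z_m$, so it is non-negative in between. Hence $z(y_s)\ge z_s$.

For $y>y_s$, the equation $z'=-\sigma z-bz^2$ conserves $y^\sigma z/(1+bz/\sigma)$. Taking $y\to\infty$ gives Eq. (14).

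Step 1 holds for any history with equation of state $0\le w\le1/3$, upon replacing $\Omega_X$ by $1-3w$. Further relics or mass thresholds thus cannot drive $z$ negative.

### 3.3 Particles which never dominate

For $r\ll1$ we can compute the whole spectrum. At first order,

$$
\Omega_X=r\,y\,e^{-y^2}=\frac r2\int\frac{ds}{2\pi i}\,\Gamma_E\!\left(\frac{1+s}{2}\right)y^{-s},
$$

where $\Gamma_E$ is Euler's Gamma function. The contour is vertical, with $0<{\rm Re}\,s<\sigma$. This enforces scaling at early times and $a\to a_r$ at late times. Each component $y^{-s}$ has three effects.

- Eq. (9) gives $\delta\ln(v/x^3)=-R(s)\,y^{-s}$, with $R=\dfrac{3(a_4-s)+1+\psi_r}{2(\sigma-s)(\sigma_+-s)}$.
- Integrating $d(1/H)/dt=2-\Omega_X/2$ gives, at fixed $t$, $\delta\ln H=y^{-s}/[2(2-s)]$ and $\delta\ln a=-\delta\ln H/s$. Hence $\delta\ln(aH)^3=-3J(s)\,y^{-s}$ at loop formation, with $J=\dfrac{1-s}{2s(2-s)}$.
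- At emission, $\delta\ln a$ rescales both the energy and the frequency. This changes $\ln\Omega_{\rm GW}$ by $(1-\partial_{\ln f})\langle\delta\ln a\rangle$, evaluated at $y=u\sqrt\kappa f_\tau/f_d$.

Their sum is

$$
D(f)=\frac r2\int\frac{ds}{2\pi i}\,\Gamma_E\!\left(\frac{1+s}{2}\right)
\left[(R+3J)M+\kappa^{-s/2}J\widetilde M\right]\left(\frac{f}{f_\tau}\right)^s, \tag{19}
$$

where $\widetilde M$ is given by Eq. (4) with the Beta function replaced by $B(\frac32-s,1+s)$.

The pole at $s=0$ describes two steps, near $f_\tau$ and $\sqrt\kappa f_\tau$, with heights $\frac{3\sqrt\pi}{8}r$ and $\frac{\sqrt\pi}{8}r$. They are the small-abundance form of the double step found in [4]. As a check, their sum equals the dilution $1-\Delta^{-4/3}=\int\Omega_X\,d\ln a=\frac{\sqrt\pi}{2}r$.

The pole at $s=\sigma$ reproduces Eq. (13), with

$$
\mathcal A=\frac r4\,\Gamma_E\!\left(\frac{1+\sigma}{2}\right)\frac{a_4-\sigma}{\sigma_+-\sigma}=0.285\,r\qquad(\tilde c=0.23). \tag{20}
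$$

In this limit the bound (14) gives $0.247\,r$, only $13\%$ lower. The pole at $s=2$ adds $-0.17\,r\,(f/f_\tau)^2$ to $D$.

### 3.4 How to measure the tail

We add a third prescription to the two of [2].

- **Rx 3** *(memory prescription)*: the spectrum must differ from the standard one by $\varrho$ standard deviations, after its overall normalization has been fitted.

**The significance.** The CS background can exceed the detector noise, so its own variance must be included [18]. DECIGO has two independent pairs of co-aligned interferometers [19]. Their cross-correlation gives

$$
\varrho^2=\min_{D_0}\ 2T_{\rm obs}\int_{0.2\,{\rm Hz}}^\infty df\,\frac{[D(f)-D_0]^2}{1+n+n^2/2},\qquad n=\frac{\Omega_{\rm noise}}{\Omega_{\rm GW}}. \tag{21}
$$

We take $T_{\rm obs}=10$ yr, as in [2]. The lower limit avoids the white-dwarf foreground. The shot noise of [19], inserted in $\Omega_{\rm noise}=10\pi^2f^3S_n/(3H_0^2)$, gives

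$$
h^2\Omega_{\rm noise}=2.2\times10^{-11}\,(f/{\rm Hz})^3\left[1+(f/7.36\,{\rm Hz})^2\right].
$$

The other noise terms contribute $n\lesssim10^{-3}$.

We model the ratio as $n=(f/f_c)^3$, with $f_c$ chosen to overestimate the shot noise up to 5 Hz. With $\nu=(m+1)/3$, the moments of the weight in Eq. (21) are

$$
I(m)\simeq\frac{\sqrt2\,\pi}{3}\,2^{\nu/2}\,\frac{\sin[(1-\nu)\pi/4]}{\sin\pi\nu}-\frac{(0.2\,{\rm Hz}/f_c)^{m+1}}{m+1},
$$

in units of $f_c^{m+1}$. For the tail (13), it follows that

$$
\varrho^2=2T_{\rm obs}f_c\,V\,D(f_c)^2,\qquad V=I(2\sigma)-\frac{I(\sigma)^2}{I(0)}. \tag{22}
$$

**SM thresholds.** If $X$ decays above the electroweak scale, the later variation of $g_*$ multiplies Eq. (13) by a slowly varying factor $\eta(f)$ which is independent of $X$. We only estimate this factor, by placing the whole change of $g_*$ at the QCD crossover, $t_Q\simeq10^{-5}$ s.

Loops born before $t_Q$, which carry the tail, then have $W=0.39^{3/4}=0.49$, where $0.39$ is the usual SM redshift factor [4]. By Eq. (3), later loops make up a fraction $\Pi\simeq1.28\,[f_d(t_Q)/f]^{1/3}$ of the average. Hence

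$$
\Omega^{\rm std}_{\rm GW}\simeq(0.49+0.51\,\Pi)\,\Omega_{\rm pl},\qquad \eta\simeq\frac{0.49}{0.49+0.51\,\Pi}.
$$

For $G\mu=10^{-11}$ and $f=1.4$ Hz, this gives $h^2\Omega^{\rm std}_{\rm GW}\simeq9\times10^{-11}$ and $\eta\simeq0.75$.

A long matter era then has $\eta\mathcal A\simeq1$, so the deficit reaches $1\%$ at $f\simeq8\times10^{-4}f_\tau\simeq f_\Delta/50$. This agrees with the numerical fit of [12]. That fit does not model an exponential decay, so the comparison is meaningful only within a factor of about two.

### 3.5 Constraints on the lifetime and the abundance

If a deficit $\delta$ can be measured at the frequency $f$, Eq. (13) gives access to

$$
\tau_X\ \ge\ \tau_{\min}=\frac{8H_r}{\alpha\Gamma G\mu\,f^2}\left(\frac{\delta}{K\eta\mathcal A(r)}\right)^{2/\sigma}. \tag{23}
$$

The exponent $2/\sigma$ is $3.05$ for $\tilde c=0.23$ and $3.84$ for $\tilde c=0.023$. For DECIGO, $f=f_c$ and $\delta=\varrho/\sqrt{2T_{\rm obs}f_cV}$, which is $1.2\times10^{-4}\varrho$ at $G\mu=10^{-11}$. Table 2 gives the resulting reach.

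| $\tilde c$ | $G\mu$ | $\eta$ | $f_c$ [Hz] | $V$ | $\varrho=10$ | $\varrho=5$ | $\varrho=2$ |
|---|---|---|---|---|---|---|---|
| 0.23 | $10^{-11}$ | 0.75 | 1.4 | 0.076 | $2\times10^{-18}$ | $2\times10^{-19}$ | $1.4\times10^{-20}$ |
| 0.23 | $10^{-10}$ | 0.75 | 1.9 | 0.085 | $6\times10^{-20}$ | $7\times10^{-21}$ | $4\times10^{-22}$ |
| 0.023 | $10^{-13}$ | 0.6 | 2.4 | 0.064 | $1.4\times10^{-21}$ | $1\times10^{-22}$ | $3\times10^{-24}$ |

*Table 2: $\tau_{\min}$ in seconds for a long matter era, using the lower bound (14), with $\eta$ rounded down. The first row is the benchmark for which [2] finds $10^{-16}$ s. The second lies near the pulsar-timing limit [20].*

**Comparison at equal precision.** Suppose that the spectrum were standard below $f_\Delta$, as in a template with a sharp break, and that it even vanished above $f_\Delta$. For the first row, $n\gtrsim(f/1.6\,{\rm Hz})^3$, so Eq. (21) would give

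$$
\varrho^2\lesssim\tfrac45\,T_{\rm obs}\,(1.6\,{\rm Hz})^6/f_\Delta^5 .
$$

Reaching $\varrho=10$ would require $f_\Delta\lesssim34$ Hz, or $\tau_X\gtrsim5\times10^{-15}$ s. With the same data and the same statistic, the tail thus improves the reach by more than three orders of magnitude at $\varrho=10$, and by about five at $\varrho=2$.

**Subdominant particles.** For the first row, Eqs. (20) and (23) give access to

$$
r\gtrsim0.03\,\frac{\varrho}{10}\left(\frac{10^{-11}\,{\rm s}}{\tau_X}\right)^{0.33},
\qquad
m_XY_X\gtrsim3.4\ {\rm GeV}\,\frac{\varrho}{10}\left(\frac{10^{-11}\,{\rm s}}{\tau_X}\right)^{0.83}. \tag{24}
$$

This holds for $r\ll1$ and $\tau_X\lesssim10^{-11}$ s, where the $s=2$ correction is at most about $5\%$ below 3 Hz. At $\varrho=2$ it reaches $r\simeq6\times10^{-3}$. For longer lifetimes the steps cross the band, and the full template (19) should be used.

**Beyond the particle-production cutoff.** Cuspy loops shorter than $l_*\simeq\mu^{-1/2}(\Gamma G\mu)^{-2}$ decay mostly into particles [21]. This erases the turning point, whatever the detector, when $\tau_X\lesssim t_*=l_*/\alpha$ [2]. For $G\mu=10^{-11}$, $t_*\simeq7\times10^{-19}$ s.

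The tail survives because the information is stored in the long strings. The loops observed at 1 Hz lose only a fraction $\sqrt{l_*/l}\sim f/f_d(t_*)\sim10^{-5}$ of their power to particles. The last two entries in the first row of Table 2 lie below $t_*$.

**Limitations.** Eqs. (13), (14) and (19) follow from the model of Sec. 2.1. Table 2 and Eq. (24) are statistical forecasts, which rely on further assumptions.

1. The compact-binary foreground is subtracted, as in [2]. This matters here because its slope $2/3$ is close to $\sigma=0.655$. Its sign is opposite, so an unsubtracted foreground can hide the tail. The residual must be below $h^2\Omega\sim10^{-14}\varrho$ at 1 Hz. DECIGO aims at a much deeper subtraction [19], but we have not modelled the subtraction in the presence of the CS background.
2. The shape of the standard spectrum, including the SM thresholds, and the detector response are known to the precision $\delta$. Otherwise the systematic error should be used for $\delta$ in Eq. (23). For instance, $\delta=1\%$ at 25 Hz gives $4\times10^{-18}$ s for the first row and $10^{-19}$ s for the third.
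3. Loops are born with length $\alpha t_i$. If their length is proportional to $L$ instead, their longer life and the Jacobian $d\ln t_i/d\ln f_d$ add $\frac12(1+\sigma)z$ to $W$. For $\tilde c=0.23$, this lowers $K$ by $27\%$ and multiplies $\tau_{\min}$ by $2.6$.

The tail measures only the product $\mathcal A(r)\,\tau_X^{\sigma/2}$. A null result excludes a region of the plane $(\tau_X,m_XY_X)$, while a detection selects a curve in it.

## 4 Two particle physics examples

### 4.1 Scalar moduli

Consider a modulus of mass $m$ and width $m^3/(8\pi M_{\rm pl}^2)$, where $M_{\rm pl}=2.4\times10^{18}$ GeV. It starts to oscillate at $H=m$ with amplitude $\varphi_0$. Then

$$
\tau_X\simeq10^{-16}\ {\rm s}\left(\frac{10^{10}\,{\rm GeV}}{m}\right)^3,\qquad
r=\frac{\varphi_0^2}{6M_{\rm pl}^2}\sqrt{2m\tau_X}\simeq\frac{1.2\,\varphi_0^2}{mM_{\rm pl}}. \tag{25}
$$

We take $\varphi_0\sim M_{\rm pl}$ and keep the finite duration of the matter era in Eq. (14). At $G\mu=10^{-11}$, the reach is $4\times10^{10}$ GeV for $\varrho=10$ and $2\times10^{11}$ GeV for $\varrho=2$, compared with $10^{10}$ GeV in [2]. For the third network of Table 2, these values become $2.5\times10^{11}$ GeV and $2\times10^{12}$ GeV.

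Smaller displacements also become visible. For $m=2\times10^8$ GeV, domination requires $\varphi_0\gtrsim2\times10^{13}$ GeV. Eq. (24) reaches $4\times10^{12}$ GeV at $\varrho=10$.

### 4.2 Dark photons

A heavy dark photon with kinetic mixing $\epsilon$ has the lifetime $\tau_V\simeq3\times10^{-8}\ {\rm s}\,(10^{-9}/\epsilon)^2({\rm TeV}/m_V)$. Its yield is $Y_V\simeq0.017$ if the two sectors start at equal temperatures [2].

At fixed mass, the largest testable mixing grows as $\tau_{\min}^{-1/2}$. For $m_V=10^{14}$ GeV and $G\mu=10^{-11}$, the turning point probes $\epsilon\lesssim5\times10^{-11}$. The tail extends this to $4\times10^{-10}$ at $\varrho=10$ and to $4\times10^{-9}$ at $\varrho=2$.

## 5 Summary

A decaying particle leaves the long-string network underdense, and the network recovers only as $a^{-0.655}$. We have shown that this produces the power-law deficit (13) in the GW spectrum. Its amplitude obeys the bound (14), which holds for the nonlinear VOS equations, an exponential decay and any abundance. For a particle which never dominates, Eq. (19) gives the full spectrum at first order.

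Under the assumptions of Sec. 3.5, the tail extends the lifetime reach of [2] by about two to four orders of magnitude at the same tension, depending on the significance required. It also removes the requirement of matter domination, and it remains visible when particle production has erased the turning point.

An analysis of real data will need a full calculation of $\eta(f)$ and a joint fit with the binary foreground. It would also be useful to measure $\sigma$ directly, by following an underdense network in a Nambu-Goto simulation.
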